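\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\fp}{(-\Delta_p)^s}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Strong comparison and moving planes]{On the strong comparison
principle and the moving plane method for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the strong comparison principle for the fractional $p$-Laplacian for
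every $0<s<1$ and every $1<p<\infty$, both for ordered solutions and for a
solution and its reflection. The proof relies on the weak formulation and on a
comparison argument in sets of small measure. We give applications to the
symmetry and strict monotonicity of weak solutions, in bounded domains and in
the whole space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonlinear operators of fractional order have been studied intensively over the
last decade. Their prototype is the fractional $p$-Laplacian
\[
\fp u(x):=\mathrm{P.V.}\int_{\rn}
\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy ,
\]
which is the first variation of the $W^{s,p}$ energy. Much of the regularity
theory of its weak solutions is now available, see for instance
\cite{BLS,DKP,GL,IMS}. The comparison theory is less complete, and it is the
subject of this paper.

Let $N\ge2$, $0<s<1$, $1<p<\infty$, and let $D\subset\rn$ be open. We consider
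two locally bounded functions such that
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
\fp v-\fp u&\ge&-\omega(v-u)&\text{in }D,\\
v&\ge&u&\text{in }D,
\end{array}\right.
\end{equation}
in the weak sense of Definition \ref{def}. Our assumptions are the following.
\begin{enumerate}
\item[$(H_1)$] The function $\omega:[0,\infty)\to[0,\infty)$ is continuous and
nondecreasing, and $\omega(0)=0$.
\item[$(H_2)$] If $p>2$ and $sp\ge2$, then one of $u,v$ belongs to
$C^{0,\beta}_{loc}(D)$ for some $\beta\in(0,1]$ with $\beta(p-2)>sp-2$.
\end{enumerate}
The basic example is a pair of solutions of $\fp u=f(u)$ with $f$ continuous.
Condition $(H_2)$ is void if $p\le2$ or $sp<2$, and it always holds when one of
the two functions solves an equation with locally bounded right hand side
(Remark \ref{auto}). The question we address is this:

\medskip
\noindent\emph{If $u$ lies below $v$ and the two functions are not identical,
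can they touch at a point of $D$?}
\medskip

The strong comparison principle asserts that they cannot. It is one of the two
tools on which the moving plane method \cite{S,GNN,BN} rests. In that method
$v$ is the reflection of $u$, and the two functions are ordered only in a
half-space.

For $p=2$ the principle is the strong maximum principle for $v-u$. For the
classical $p$-Laplacian it is a notoriously hard matter; we refer to
\cite{M,DS} for two of the main positive results. For $\fp$ and $C^{1,1}$
solutions one can evaluate the operator at a contact point, as Chen and Li do
in \cite{CL}, but weak solutions need not be so smooth. The known results for
weak solutions are as follows.
\begin{itemize}
\item Jarohs \cite{J} proved the principle for $p>\frac1{1-s}$, under a
H\"older condition when $p>2$.
\item Iannizzotto, Mosconi and Papageorgiou \cite{IMP} allow every $s$ and $p$,
but their subsolution has to vanish outside the domain. The result is therefore
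not local, and it does not apply to reflections.
\item Biswas, Roy and Sen \cite{BRS} treat $p>2$, including reflections. They
obtain the principle for $p>\frac1{1-s}$ and suitably H\"older continuous
solutions. For $2<p<\frac2{1-s}$ and $C^1$ solutions they obtain it away from
the critical points. They also prove regularity results that support these
hypotheses.
\item Ye and Zhang \cite{YZ} prove it for reflections when $\frac1{1-s}<p<2$,
which forces $s<\frac12$.
\end{itemize}
To our knowledge, for $p\neq2$ and $s\ge1-\frac1p$ the principle has remained
open even for two ordered solutions of $\fp u=0$.

Our main result settles the problem for all $s$ and $p$. We write
$\Sigma_\lambda=\{x_1<\lambda\}$, $x_\lambda=(2\lambda-x_1,x')$ and
$u_\lambda(x)=u(x_\lambda)$. The class $\W(D)$ of locally bounded functions
with locally finite energy and finite tail is defined in Section \ref{sec2}.

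\begin{theorem}\label{main}
Let $0<s<1$ and $1<p<\infty$. Let $u,v\in\W(D)$ satisfy \eqref{P}, and assume
$(H_1)$ and $(H_2)$. Suppose that one of the following holds:
\begin{itemize}
\item[$(a)$] $u\le v$ a.e.\ in $\rn$;
\item[$(b)$] $D\subset\Sigma_\lambda$, $v=u_\lambda$, and $u\le v$ a.e.\ in
$\Sigma_\lambda$.
\end{itemize}
Then either $u=v$ a.e.\ in $\rn$, or
\[
\essinf_{D'}\,(v-u)>0\qquad\text{for every open set }D'\Subset D .
\]
\end{theorem}

The set $D$ need not be connected, and $\omega$ need not be Lipschitz
continuous. For continuous subsolutions and supersolutions of an equation,
$(H_2)$ can be dropped.

\begin{corollary}\label{cor}
Let $0<s<1$ and $1<p<\infty$. Let $f:D\times\R\to\R$ be measurable and locally
bounded, and let $f(x,t)$ be continuous in $t$, locally uniformly in $(x,t)$.
Let $u,v\in\W(D)\cap C(D)$ satisfy
\[
\fp u\le f(x,u),\qquad \fp v\ge f(x,v)\qquad\text{in }D .
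\]
Assume that $(a)$ holds, or that $(b)$ holds and $u$ is a solution. Then either
$u=v$ a.e.\ in $\rn$, or $u<v$ in $D$.
\end{corollary}

We now turn to the applications. The first one concerns the Dirichlet problem
\begin{equation}\label{Dir}
\left\{
\begin{array}{rcll}
\fp u&=&f(u)&\text{in }\Omega,\\
u&>&0&\text{in }\Omega,\\
u&=&0&\text{in }\rn\setminus\Omega .
\end{array}\right.
\end{equation}
We set
\[
\alpha_0:=\frac{\max\{p,2\}-1}{1+sp},\qquad\text{so that}\qquad
\alpha_0<1\iff p<\frac2{1-s}.
\]

\begin{theorem}\label{bounded}
Let $\Omega$ be a bounded open set, convex in the $x_1$-direction and symmetric
about $\{x_1=0\}$. Let $u\in W^{s,p}(\rn)\cap C(\rn)$ be a weak solution of
\eqref{Dir}, where $f\in C([0,\infty))$ satisfies one of the following:
\begin{itemize}
\item[$(i)$] $f\in C^{0,\alpha}_{loc}([0,\infty))$ with $\alpha_0<\alpha\le1$;
\item[$(ii)$] $f(t)/t^{p-1}$ is nonincreasing in $(0,\infty)$.
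\end{itemize}
Then $u$ is even in $x_1$ and strictly increasing in $x_1$ in
$\Omega\cap\{x_1<0\}$. In a ball, $u$ is radial and strictly decreasing.
\end{theorem}

Case $(i)$ contains every locally Lipschitz $f$ when $p<\frac2{1-s}$. Case
$(ii)$ contains the torsion function and the first eigenfunction for all $s$
and $p$. Symmetry was proved in \cite{BRS} for $p>2$ and $C^1$ solutions in
strictly convex $C^{1,1}$ domains, and in \cite{YZ} for $\frac1{1-s}<p<2$. Xu
and Yang \cite{XY} proved it in balls for $1<p\le2$. They avoid the strong
comparison principle and obtain nonstrict monotonicity. They also treat the
critical equation for $1<p\le2$, and our next result extends theirs beyond
$p=2$.

\begin{theorem}\label{critical}
Let $sp<N$, $1<p<\frac2{1-s}$ and $p^*=\frac{Np}{N-sp}$. Let
$u\in L^{p^*}(\rn)$, with $[u]_{s,p}<\infty$, be a nonnegative nontrivial weak
solution of $\fp u=u^{p^*-1}$ in $\rn$. Then $u$ is radial and strictly
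decreasing about some point.
\end{theorem}

The last application is Gibbons' conjecture for $\fp$, in the whole range of
parameters. For $C^{1,1}$ solutions see Wu and Chen \cite{WC}.

\begin{theorem}\label{gibbons}
Let $0<s<1$ and $1<p<\infty$. Let $f\in C([-1,1])$ be nonincreasing in
$[-1,-1+\delta]$ and in $[1-\delta,1]$ for some $\delta>0$. Let $u$ be a weak
solution of $\fp u=f(u)$ in $\rn$ such that $|u|\le1$ and $u\to\pm1$ uniformly
as $x_N\to\pm\infty$. Then $u$ depends only on $x_N$ and is strictly increasing.
\end{theorem}

We do not decide whether Theorems \ref{bounded} and \ref{critical} hold for
general Lipschitz nonlinearities when $p\ge\frac2{1-s}$. Nor do we know whether
$(H_2)$ is needed for functions that satisfy only \eqref{P}.

\medskip
Our starting point is the way in which Barrios, Montoro and Sciunzi \cite{BMS}
run the moving plane method for $p=2$; see also Jarohs and Weth \cite{JW}. They
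test the weak formulation with the positive part of the difference, cut off at
the hyperplane. They control the interactions across the hyperplane by comparing
the kernel at a point with the kernel at its mirror image, and they conclude in
sets of small measure. In \cite{BMS} this scheme gives the \emph{weak}
comparison principle, while the strong one comes from the linear theory. We show
that the scheme also gives the \emph{strong} principle.

As in \cite{J,YZ}, we compare $v$ with $u+\e\eta$, where $\eta$ is a cut-off
function, and we use the points where $v>u$ as a positive source. The threshold
$p>\frac1{1-s}$ in those papers comes from a pointwise bound on
$\fp(u+\e\eta)-\fp u$, which requires $|z|^{p-1-N-sp}$ to be integrable at the
origin. We make no such estimate. In the weak formulation the cut-off costs only
$C\e^m$ times the measure of the set where the comparison fails, with
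$m=\min\{p,2\}>1$. Against the source, this means that the measure of that set is
halved each time we lower the barrier by $C\e^m$. After about $|\log\e|$ steps
the set is so small that the argument for sets of small measure removes it. The
barrier has then been lowered by $C\e^m|\log\e|$, which is much less than its
height $\e$. The iteration is in the spirit of De Giorgi and Stampacchia
\cite{St}.

\medskip
Section \ref{sec2} fixes the functional setting and collects the results that we
quote. Section \ref{sec3} contains the weak and the strong comparison
principles, and the proofs of Theorem \ref{main} and Corollary \ref{cor}. The
symmetry theorems are proved in Section \ref{sec4}.

\section{Notations and Preliminary Results}\label{sec2}

Throughout the paper
\[
G(t):=|t|^{p-2}t,\qquad K(z):=|z|^{-N-sp},\qquad
q:=\max\{p,2\},\qquad m:=\min\{p,2\}.
\]
We recall the elementary inequality
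\begin{equation}\label{G1}
c\,(|a|+|b|)^{p-2}(a-b)\le G(a)-G(b)\le C(|a|+|b|)^{p-2}(a-b),\qquad a>b .
\end{equation}
It implies
\begin{equation}\label{G2}
G(a)-G(b)\ge c_M(a-b)^{q-1}\qquad\text{if }-M\le b<a\le M,
\end{equation}
and
\begin{equation}\label{G3}
|G(a)-G(b)|\le
\begin{cases}
C|a-b|^{p-1}&\text{if }p\le2,\\
C\big(\min\{|a|,|b|\}+|a-b|\big)^{p-2}|a-b|&\text{if }p>2 .
\end{cases}
\end{equation}

We write $[u]_{s,p}^p:=\iint_{\R^{2N}}|u(x)-u(y)|^pK(x-y)\,dx\,dy$, and we denote
by $W_0^{s,p}(D)$ the set of functions in $W^{s,p}(\rn)$ that vanish a.e.\
outside $D$. We set
\[
\mathrm{Tail}(u):=\int_{\rn}\frac{|u(y)|^{p-1}}{(1+|y|)^{N+sp}}\,dy,\qquad
\W(D):=\big\{u\in W^{s,p}_{loc}(D)\cap L^\infty_{loc}(D):
\mathrm{Tail}(u)<\infty\big\}.
\]
If $u\in\W(D)$ and $\varphi\in W^{s,p}(\rn)$ has compact support in $D$, the
integral
\[
\E(u,\varphi):=\frac12\iint_{\R^{2N}}G\big(u(x)-u(y)\big)
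\big(\varphi(x)-\varphi(y)\big)K(x-y)\,dx\,dy
\]
converges absolutely.

\begin{definition}\label{def}
Let $u,v\in\W(D)$ and $h\in L^\infty_{loc}(D)$. We say that
$\fp v-\fp u\ge h$ in $D$ if
\[
\E(v,\varphi)-\E(u,\varphi)\ge\int_Dh\varphi\,dx
\]
for every nonnegative $\varphi\in W^{s,p}(\rn)$ with compact support in $D$.
Weak subsolutions, supersolutions and solutions are the functions of $\W(D)$
that satisfy the corresponding relations.
\end{definition}

By mollification it suffices to consider $\varphi\in C_c^\infty(D)$. Local
boundedness is part of our definition. For the finite energy solutions of
Theorem \ref{critical} it is no restriction, see \cite{BrMS}.

We will use the following interior estimate.

\begin{theorem}[{\cite[Theorem 1.4]{BLS} for $p\ge2$, \cite{GL} for $p<2$}]
\label{reg}
Let $u\in\W(B_{2R})\cap L^\infty(B_{2R})$ solve $\fp u=h$ in $B_{2R}$, with
$h\in L^\infty(B_{2R})$, and let $0<\beta<\min\{1,\frac{sp}{p-1}\}$. Then
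$u\in C^{0,\beta}(B_R)$. Its norm is bounded in terms of $N,s,p,\beta,R$,
$\|u\|_{L^\infty(B_{2R})}$, $\|h\|_{L^\infty(B_{2R})}$ and $\mathrm{Tail}(u)$.
\end{theorem}

\begin{remark}\label{auto}
The exponent $\beta=s$ is admissible in Theorem \ref{reg}, and $s(p-2)>sp-2$.
Hence $(H_2)$ holds whenever $\fp u$ or $\fp v$ belongs to $L^\infty_{loc}(D)$.
\end{remark}

The next lemma is a well-known Poincar\'e inequality for sets of small measure
(compare \cite{JW}). It plays the role that the Sobolev inequality has in the
small domain principle of \cite{BMS}.

\begin{lemma}\label{small}
Let $B=B_R(x_0)$, and let $\varphi$ be a measurable function that vanishes
outside a set $A\subset B_{R/3}(x_0)$. Then
\[
\int_B|\varphi|^q\,dx\le C|A|^{sp/N}\iint_{B\times B}
|\varphi(x)-\varphi(y)|^qK(x-y)\,dx\,dy,\qquad C=C(N,s,p).
\]
\end{lemma}

\begin{proof}
We may assume that $|A|>0$. Let $|B_\rho|=2|A|$, so that $\rho\le2R/3$. For
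$x\in A$ we have $B_\rho(x)\subset B$ and $|B_\rho(x)\setminus A|\ge|A|$. Hence
\[
\int_{B\setminus A}K(x-y)\,dy\ge|A|\rho^{-N-sp}=c|A|^{-sp/N}.
\]
Multiply by $|\varphi(x)|^q$ and integrate over $A$.
\end{proof}

We close the section with the reflections. For $x,y\in\Sigma_\lambda$ we have
$|x-y_\lambda|^2=|x-y|^2+4(\lambda-x_1)(\lambda-y_1)$. Thus $K(x-y_\lambda)$ is
symmetric in $x$ and $y$, and by the mean value theorem
\begin{equation}\label{ker}
K(x-y)-K(x-y_\lambda)\ge
\frac{c\,(\lambda-x_1)(\lambda-y_1)}{|x-y_\lambda|^{N+sp+2}}>0 .
\end{equation}

\medskip
\noindent\textbf{Notation.} The letters $c$ and $C$ stand for positive constants
that may change from one occurrence to the next. We write $|A|$ for the measure
of a set $A$, $\chi_A$ for its characteristic function, and $t^+=\max\{t,0\}$.

\section{Comparison principles}\label{sec3}

We begin with a weak comparison principle for reflections, which will be used in
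Section \ref{sec4}. It is the nonlinear form of the computation in
\cite[Section 3]{BMS}. For $p\le2$ and $\theta=1$, the decomposition below and
the argument of Lemma \ref{gap} appear in \cite{XY}.

Let $u\in C(\rn)$ be nonnegative, with $[u]_{s,p}<\infty$ and $u\to0$ at
infinity. Given $\lambda\in\R$ and $0<\theta\le1$, we set
\begin{equation}\label{phi}
v:=u_\lambda,\qquad \varphi:=(\theta u-v)^+\chi_{\Sigma_\lambda},\qquad
F(x,y):=G\big(\theta u(x)-\theta u(y)\big)-G\big(v(x)-v(y)\big).
\end{equation}
At the points where $\varphi(x)>0$ we define
\begin{align*}
I(x)&:=\int_{\Sigma_\lambda\cap\{\varphi=0\}}F(x,y)
\big[K(x-y)-K(x-y_\lambda)\big]\,dy,\\
J(x)&:=\int_{\Sigma_\lambda}\Big[G\big(\theta u(x)-\theta u(y)\big)
-G\big(v(x)-u(y)\big)\Big]K(x-y_\lambda)\,dy .
\end{align*}
Both integrands are nonnegative. In $J$ the two arguments of $G$ differ by
$\varphi(x)+(1-\theta)u(y)$.

\begin{proposition}[Weak comparison principle]\label{weak}
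In this setting, let $D\subset\Sigma_\lambda$ be an open set with $u=0$ in
$\Sigma_\lambda\setminus D$. Let $u$ and $v$ both solve $\fp w=f(w)$ in $D$, with
$f$ continuous. Assume that $(\theta^{p-1}f(u)-f(v))\varphi\in L^1(D)$ and that
\begin{equation}\label{crit}
\theta^{p-1}f(u)-f(v)<I+J\qquad\text{in }\{\varphi>0\}.
\end{equation}
Then $\varphi\equiv0$.
\end{proposition}

\begin{proof}
We first check that $[\varphi]_{s,p}<\infty$. The function $z=u-v$ is odd about
$\partial\Sigma_\lambda$, so for $x,y\in\Sigma_\lambda$
\[
2z^+(x)\le|z(x)-z(y)|+|z(x)-z(y_\lambda)| .
\]
Together with \eqref{ker}, this gives
$[z^+\chi_{\Sigma_\lambda}]_{s,p}\le C[z]_{s,p}$. It remains to note that
$\varphi=(z^+\chi_{\Sigma_\lambda}-(1-\theta)u)^+$.

For $\tau>0$ the function $(\varphi-\tau)^+$ has compact support in $D$. We test
both equations with it and let $\tau\to0$. By dominated convergence,
\begin{equation}\label{w1}
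\E(\theta u,\varphi)-\E(v,\varphi)
=\int_D\big(\theta^{p-1}f(u)-f(v)\big)\varphi\,dx .
\end{equation}
We reflect the variable lying outside $\Sigma_\lambda$ and use
$F(x,y)=-F(y,x)$. The left hand side of \eqref{w1} becomes
\begin{align*}
&\frac12\iint_{\Sigma_\lambda\times\Sigma_\lambda}F(x,y)
\big(\varphi(x)-\varphi(y)\big)\big[K(x-y)-K(x-y_\lambda)\big]\,dx\,dy\\
&\quad+\iint_{\Sigma_\lambda\times\Sigma_\lambda}\varphi(x)
\big[F(x,y)+F(x,y_\lambda)\big]K(x-y_\lambda)\,dx\,dy .
\end{align*}
All terms converge absolutely, by H\"older's inequality and \eqref{ker}. The
first integrand is nonnegative, because $\varphi$ is a nondecreasing function of
$\theta u-v$ in $\Sigma_\lambda$. Keeping only the pairs at which exactly one of
$\varphi(x),\varphi(y)$ vanishes, we bound the first term from below by
$\int\varphi I$. Moreover
\begin{align*}
F(x,y)+F(x,y_\lambda)
&=\Big[G\big(\theta u(x)-\theta u(y)\big)-G\big(v(x)-u(y)\big)\Big]\\
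&\quad+\Big[G\big(\theta u(x)-\theta v(y)\big)-G\big(v(x)-v(y)\big)\Big],
\end{align*}
and both brackets are nonnegative when $\varphi(x)>0$. So the second term is at
least $\int\varphi J$. Now \eqref{w1} and \eqref{crit} force the open set
$\{\varphi>0\}$ to be empty.
\end{proof}

\begin{lemma}\label{gap}
Let $\theta=1$, $0\le u\le M$ and $|\lambda|\le\rho$. Assume that $v-u\ge\delta$
in a ball $B_\delta(y_0)$ such that
$B_{2\delta}(y_0)\subset\Sigma_\lambda\cap B_\rho$. Then
\[
I+J\ge c\,\varphi^{\alpha_0}\qquad\text{in }\{\varphi>0\}\cap B_\rho,
\]
where $c>0$ depends only on $N,s,p,M,\delta,\rho$.
\end{lemma}

\begin{proof}
Let $\varphi(x)>0$, $|x|<\rho$ and $r=\lambda-x_1$. By \eqref{G2},
$F(x,y)\ge c$ for $y\in B_\delta(y_0)$. Hence $I(x)\ge cr$ by \eqref{ker}. Again
by \eqref{G2},
\[
J(x)\ge c\,\varphi(x)^{q-1}\int_{\Sigma_\lambda}K(x-y_\lambda)\,dy
=c\,\varphi(x)^{q-1}r^{-sp}.
\]
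Use the first bound if $r\ge\varphi(x)^{\alpha_0}$, and the second one otherwise.
Since $q-1-sp\,\alpha_0=\alpha_0$, the claim follows.
\end{proof}

We come to the strong comparison principle. Given $u$ and $v$, we set
\[
\Gamma(x,y):=G\big(u(x)-u(y)\big)-G\big(u(x)-v(y)\big),
\]
which has the sign of $v(y)-u(y)$. The core of the paper is the following local
statement, in which $u$ and $v$ need not be ordered outside $D$.

\begin{proposition}[Strong comparison principle, local form]\label{local}
Let $u,v\in\W(D)$ satisfy \eqref{P}, and assume $(H_1)$ and $(H_2)$. Let
$B=B_R(x_0)\Subset D$, and suppose that for some $\mu>0$
\begin{equation}\label{source}
\int_{\rn\setminus B}\Gamma(x,y)K(x-y)\,dy\ge\mu
\qquad\text{for a.e. }x\in B_{R/3}(x_0).
\end{equation}
Then $\essinf_{B_{R/6}(x_0)}(v-u)>0$.
\end{proposition}

\begin{proof}
Fix $\eta\in C_c^\infty(B_{R/3}(x_0))$ with $0\le\eta\le1$ and $\eta=1$ in
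$B_{R/6}(x_0)$. For $0<\e<\frac12$ and $\ell\ge0$ we define
\[
\varphi_\ell:=(u+\e\eta-\ell-v)^+\chi_B,\qquad A_\ell:=\{\varphi_\ell>0\}.
\]
Since $u\le v$ in $B$, the set $A_\ell$ is contained in the support of $\eta$,
and
\begin{equation}\label{onA}
0\le v-u\le\e\qquad\text{in }A_\ell .
\end{equation}
In particular $\varphi_\ell$ is an admissible test function. The constants below
may depend on $u,v,B,\eta,\mu$, but not on $\e$ or $\ell$.

Let $F(x,y)=G(u(x)-u(y))-G(v(x)-v(y))$. Testing \eqref{P} with $\varphi_\ell$ and
using \eqref{onA}, we obtain
\begin{equation}\label{tested}
\begin{split}
&\frac12\iint_{B\times B}F(x,y)\big(\varphi_\ell(x)-\varphi_\ell(y)\big)
K(x-y)\,dx\,dy\\
&\qquad+\int_{A_\ell}\varphi_\ell(x)\int_{\rn\setminus B}F(x,y)K(x-y)\,dy\,dx
\le\omega(\e)\int_B\varphi_\ell\,dx .
\end{split}
\end{equation}

\smallskip
\noindent\emph{Step 1: the exterior term.} For $x\in A_\ell$, \eqref{onA} and
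\eqref{G3} give
\[
|F(x,y)-\Gamma(x,y)|=\big|G\big(v(x)-v(y)\big)-G\big(u(x)-v(y)\big)\big|
\le C\e^{m-1}\big(1+|v(y)|^{p-1}\big).
\]
Furthermore $K(x-y)\le C(1+|y|)^{-N-sp}$ for $y\notin B$. Since
$\mathrm{Tail}(v)<\infty$, it follows from \eqref{source} that
\begin{equation}\label{ext}
\int_{\rn\setminus B}F(x,y)K(x-y)\,dy\ge\mu-C\e^{m-1}
\qquad\text{for a.e. }x\in A_\ell .
\end{equation}

\smallskip
\noindent\emph{Step 2: the interior term.} For $x,y\in B$ we write
\[
a=u(x)-u(y),\quad b=v(x)-v(y),\quad e=\e\big(\eta(x)-\eta(y)\big),\quad
d=\varphi_\ell(x)-\varphi_\ell(y).
\]
The numbers $a$ and $b$ are bounded, and $|e|\le1$. Since $t\mapsto t^+$ is
nondecreasing and $1$-Lipschitz,
\begin{equation}\label{d}
d=\vartheta\,(a-b+e)\qquad\text{for some }\vartheta\in[0,1].
\end{equation}
We claim that
\begin{equation}\label{alg}
\big(G(a)-G(b)\big)d\ge c|d|^q-C\mathcal R,\qquad
\mathcal R:=
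\begin{cases}
|e|^p&\text{if }p\le2,\\
\big(\min\{|a|,|b|\}+|e|\big)^{p-2}e^2&\text{if }p>2 .
\end{cases}
\end{equation}
Suppose first that $|a-b|\ge2|e|$. By \eqref{d}, $(a-b)d\ge0$ and
$|d|\le\frac32|a-b|$. Hence \eqref{G2} gives
$(G(a)-G(b))d\ge c|a-b|^{q-1}|d|\ge c|d|^q$. Suppose next that $|a-b|<2|e|$. Then
$|d|\le3|e|$, and \eqref{G3} gives $|G(a)-G(b)|\,|d|\le C\mathcal R$. In this
case we also have $|d|^q\le C|e|^q\le C\mathcal R$. So \eqref{alg} holds in both
cases.

Next we show that
\begin{equation}\label{R}
\int_B\mathcal R(x,y)K(x-y)\,dy\le C\e^m\qquad\text{for a.e. }x\in B .
\end{equation}
We have $|e|\le C\e|x-y|$. If $p\le2$, the integrand is at most
$C\e^p|x-y|^{p(1-s)-N}$. If $p>2$, let $\beta$ be as in $(H_2)$ when $sp\ge2$, and
let $\beta=0$ when $sp<2$. Then $\min\{|a|,|b|\}+|e|\le C|x-y|^\beta$, and the
integrand is at most $C\e^2|x-y|^{\beta(p-2)+2-sp-N}$. In both cases the exponent
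of $|x-y|$ exceeds $-N$, and \eqref{R} follows.

We apply \eqref{alg} only where $d\ne0$, which requires $x\in A_\ell$ or
$y\in A_\ell$. As $\mathcal R$ is symmetric, \eqref{R} shows that the total error
is at most $C\e^m|A_\ell|$. From now on let $\e$ be so small that
$C\e^{m-1}+\omega(\e)\le\mu/2$, with $C$ as in \eqref{ext}. Then \eqref{tested},
\eqref{ext} and \eqref{alg} yield
\begin{equation}\label{energy}
\iint_{B\times B}|\varphi_\ell(x)-\varphi_\ell(y)|^qK(x-y)\,dx\,dy
+\int_B\varphi_\ell\,dx\le C\e^m|A_\ell|\qquad\text{for all }\ell\ge0 .
\end{equation}

\smallskip
\noindent\emph{Step 3: lowering the barrier.} For $t>0$ we have
$\varphi_\ell>t$ in $A_{\ell+t}$. The second term in \eqref{energy} therefore
gives
\begin{equation}\label{it1}
t\,|A_{\ell+t}|\le C_1\e^m|A_\ell| .
\end{equation}
The first term, together with Lemma \ref{small} and $\e<1$, gives
\begin{equation}\label{it2}
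t^q|A_{\ell+t}|\le C_1|A_\ell|^{1+sp/N}.
\end{equation}
Let $\gamma=\frac{sp}{Nq}$, and define
\[
t_j:=\min\Big\{2C_1\e^m,\ (2C_1)^{1/q}\big(2^{-j}|B|\big)^{\gamma}\Big\},\qquad
\ell_0:=0,\qquad \ell_{j+1}:=\ell_j+t_j .
\]
We claim that $|A_{\ell_j}|\le2^{-j}|B|$ for every $j\ge0$. This is clear for
$j=0$. To pass from $j$ to $j+1$, use \eqref{it1} if the minimum is attained by
the first entry, and \eqref{it2} if it is attained by the second one.

Let $j_0$ be the first integer such that $2^{-j_0\gamma}\le\e^m$, so that
$j_0\le C|\log\e|$. Then
\[
\ell_\infty:=\sum_{j\ge0}t_j\le2C_1j_0\e^m+C\sum_{j\ge j_0}2^{-j\gamma}
\le C\e^m|\log\e| .
\]
Since $A_{\ell_\infty}\subset A_{\ell_j}$ for all $j$, we have
$|A_{\ell_\infty}|=0$. This means that
\[
v-u\ge\e-C\e^m|\log\e|\qquad\text{a.e. in }B_{R/6}(x_0).
\]
As $m>1$, the right hand side is positive for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
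Assume that $u\neq v$ on a set of positive measure, and fix $x_0\in D$. By a
covering argument it suffices to verify \eqref{source} for some $R$.

Let $H=\rn$ in case $(a)$ and $H=\Sigma_\lambda$ in case $(b)$. In both cases
$v>u$ on a subset of $H$ of positive measure. So there are $\delta>0$ and a
compact set $E\subset H\setminus\{x_0\}$, with $|E|>0$, such that
\begin{equation}\label{E}
v-u\ge\delta\quad\text{and}\quad|u|+|v|\le1/\delta\qquad\text{in }E .
\end{equation}
Choose $R_0$ such that $\overline{B_{R_0}(x_0)}\subset D\setminus E$, and let
$B=B_R(x_0)$ with $R\le R_0$. For a.e.\ $x\in B_{R_0}(x_0)$ we have
$\Gamma(x,\cdot)\ge0$ in $H$ and, by \eqref{G2}, $\Gamma(x,\cdot)\ge c>0$ in $E$.
This proves \eqref{source} in case $(a)$.

In case $(b)$ we have $\Gamma(x,y_\lambda)=-\Gamma(x,y)$. Therefore, for a.e.\
$x\in B_{R/3}(x_0)$,
\begin{align*}
\int_{\rn\setminus B}\Gamma(x,y)K(x-y)\,dy
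&=\int_{\Sigma_\lambda\setminus B}\Gamma(x,y)
\big[K(x-y)-K(x-y_\lambda)\big]\,dy\\
&\quad-\int_B\Gamma(x,y)K(x-y_\lambda)\,dy .
\end{align*}
By \eqref{ker}, the first integrand is nonnegative, and its integral over $E$ is
at least a constant $c>0$ independent of $R$. The second integrand is bounded
independently of $R$, because $\overline{B_{R_0}(x_0)}\subset\Sigma_\lambda$ and
$u,v$ are bounded in this ball. The right hand side is thus at least $c-CR^N$,
and \eqref{source} holds for small $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In every open set $D'\Subset D$ the functions $u,v$ satisfy \eqref{P}, with
$\omega$ a modulus of continuity of $f$ in $t$. If $p\le2$, or if $u$ is a
solution, then $(H_2)$ holds and Theorem \ref{main} applies. It remains to treat
case $(a)$ with $p>2$. We do so by inserting a solution between $u$ and $v$.

Suppose that $u\ne v$ on a set of positive measure and that $u(x_0)=v(x_0)$ for
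some $x_0\in D$. Take $E$ as in \eqref{E}, and let $\tilde v=u$ in $E$ and
$\tilde v=v$ elsewhere. Then $u\le\tilde v$ in $\rn$. Near $x_0$ we have, in the
weak sense,
\[
\fp\tilde v=\fp v+\int_E\Big[G\big(v(x)-u(y)\big)-G\big(v(x)-v(y)\big)\Big]
K(x-y)\,dy\ge f(x,v)+2\mu
\]
for some $\mu>0$. Put $h=f(x,u)$. Since $v-u$ is continuous and vanishes at $x_0$,
there is a ball $B_{2r}(x_0)\Subset D\setminus E$ in which
\[
\fp u\le h,\qquad \fp\tilde v\ge h+\mu .
\]
The Dirichlet problem in $B_r(x_0)$ with datum $u$ is solvable (see
\cite[Section 2]{BLS}). That is, there is $z\in u+W_0^{s,p}(B_r(x_0))$ such that
$\E(z,\varphi)=\int h\varphi$ for all $\varphi\in W_0^{s,p}(B_r(x_0))$. Testing
with $(u-z)^+$ and with $(z-\tilde v)^+$, and using \eqref{G1}, we get
$u\le z\le\tilde v$ a.e.\ in $\rn$. In particular $z\in\W(B_r(x_0))$.

By Theorem \ref{reg} and Remark \ref{auto}, $z$ is continuous in $B_r(x_0)$ and
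the pair $z,\tilde v$ satisfies $(H_2)$ there. The two functions are not
identical, since $\fp\tilde v-\fp z\ge\mu$. Theorem \ref{main} gives
$u(x_0)\le z(x_0)<\tilde v(x_0)=v(x_0)$, a contradiction.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} in case $(a)$ uses only the symmetry of the
kernel and its size. It therefore applies without change to measurable symmetric
kernels comparable to $|x-y|^{-N-sp}$. The explicit kernel enters only through
\eqref{ker} and Theorem \ref{reg}.
\end{remark}

\section{Symmetry of Solutions}\label{sec4}

We start with bounded domains. We write
$\Omega_\lambda=\Omega\cap\Sigma_\lambda$, and we denote by $\varphi^\lambda$ the
function in \eqref{phi} with $\theta=1$. We will use twice the following
observation. Let $u$ be as in Section \ref{sec3}, with $u\le u_{\bar\lambda}$ in
$\Sigma_{\bar\lambda}$ and $u\not\equiv u_{\bar\lambda}$. By uniform continuity,
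$\|\varphi^\lambda\|_\infty\to0$ as $\lambda\to\bar\lambda$. Moreover, the
hypotheses of Lemma \ref{gap} hold with a fixed ball $B_\delta(y_0)$ for all
$\lambda$ near $\bar\lambda$. Hence, for any $\rho,\Lambda>0$ and
$\alpha>\alpha_0$,
\begin{equation}\label{obs}
I+J>\Lambda(\varphi^\lambda)^\alpha\quad\text{in }
\{\varphi^\lambda>0\}\cap B_\rho,\qquad
\text{if $\lambda$ is close enough to $\bar\lambda$}.
\end{equation}

\begin{proposition}\label{mono}
Under the assumptions of Theorem \ref{bounded}, $u\le u_\lambda$ in
$\Sigma_\lambda$ for every $\lambda\le0$, and $u<u_\lambda$ in $\Omega_\lambda$
for every $\lambda<0$.
\end{proposition}

\begin{proof}
For $\lambda\le0$ the reflection of $\Omega_\lambda$ is contained in $\Omega$. So
$u$ and $v=u_\lambda$ both solve the equation in $\Omega_\lambda$, and
Proposition \ref{weak} can be used with $D=\Omega_\lambda$. For $\lambda<0$ we
have $u\not\equiv u_\lambda$, because the bounded set $\Omega=\{u>0\}$ cannot be
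symmetric about two parallel hyperplanes.

Assume $(i)$, and let
\begin{equation}\label{bar}
\bar\lambda:=\sup\{\lambda'\le0:\ u\le u_\lambda\text{ in }\Sigma_\lambda
\text{ for all }\lambda\le\lambda'\}.
\end{equation}
This set contains every $\lambda'\le\inf_\Omega x_1$, and by continuity it
contains $\bar\lambda$. Suppose that $\bar\lambda<0$. We have
$f(u)-f(v)\le\Lambda(\varphi^\lambda)^\alpha$ in $\{\varphi^\lambda>0\}$, where
$\Lambda$ is a H\"older constant of $f$ in $[0,\max u]$. By \eqref{obs} and
Proposition \ref{weak}, $\varphi^\lambda\equiv0$ for all $\lambda$ near
$\bar\lambda$. This contradicts the definition of $\bar\lambda$, so
$\bar\lambda=0$.

Assume $(ii)$. Now we fix $\lambda\le0$ with $\Omega_\lambda\ne\emptyset$ and vary
$\theta$ in $(0,\theta_1]$, where $\theta_1<1$. The function $(1-\theta)u$ is
bounded away from zero in a ball contained in $\Omega_\lambda$. By \eqref{G2},
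$J\ge c>0$ in $\{\varphi>0\}$, with $c$ independent of $\theta$. Let $\omega$ be
the modulus of continuity of $f$ in $[0,\max u]$. By $(ii)$,
\[
\theta^{p-1}f(u)-f(v)\le f(\theta u)-f(v)\le\omega(\|\varphi\|_\infty)
\qquad\text{in }\{\varphi>0\}.
\]
Proposition \ref{weak} shows that either $\varphi\equiv0$ or
$\omega(\|\varphi\|_\infty)\ge c$. But $\|\varphi\|_\infty$ is continuous in
$\theta$ and tends to $0$ as $\theta\to0$. Hence $\varphi\equiv0$ for all
$\theta\le\theta_1$. Letting $\theta_1\to1$, we obtain $u\le u_\lambda$ in
$\Sigma_\lambda$.

In both cases the strict inequality follows from Corollary \ref{cor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
We apply Proposition \ref{mono} with $\lambda=0$ to $u$ and to $u(-x_1,x')$, and
conclude that $u$ is even in $x_1$. Let $(t_1,x')$ and $(t_2,x')$ be points of
$\Omega$ with $t_1<t_2\le0$. The choice $\lambda=(t_1+t_2)/2$ gives
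$u(t_1,x')<u(t_2,x')$. In a ball the argument applies in every direction.
\end{proof}

For the critical equation we need some control at infinity. The following weak
decay estimate suffices. It is proved by the usual point selection argument, see
\cite{PQS}.

\begin{lemma}\label{decay}
Let $u$ be as in Theorem \ref{critical}. Then $u$ is continuous and positive,
and $|x|\,u(x)^{p^*/N}\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Continuity follows from Theorem \ref{reg}, and positivity from Theorem
\ref{main} applied to $0$ and $u$. Suppose that $|x_k|\to\infty$ and
$|x_k|u(x_k)^{p^*/N}\ge8r>0$. Let $d_k(x)=|x_k|/2-|x-x_k|$, let $y_k$ maximize
$d_k\,u^{p^*/N}$ in $\{d_k\ge0\}$, and put $\rho_k=u(y_k)^{-p^*/N}$. Then
$d_k(y_k)\ge4r\rho_k$, so $d_k\ge d_k(y_k)/2$ in $B_{2r\rho_k}(y_k)$. It follows
that the functions
\[
u_k(y):=u(y_k+\rho_ky)/u(y_k)
\]
are bounded by $2^{N/p^*}$ in $B_{2r}$. They solve the same equation as $u$ and
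have the same $L^{p^*}$ norm, so their tails are bounded. By Theorem \ref{reg}
they are equicontinuous in $B_r$. Since $u_k(0)=1$, we get
\[
0<c\le\int_{B_r}u_k^{p^*}\,dy\le\int_{\{|x|>|x_k|/2\}}u^{p^*}\,dx\to0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
We use Proposition \ref{weak} with $\theta=1$, $\lambda\le0$,
$D=\Sigma_\lambda$ and $f(t)=t^{p^*-1}$. In $\{\varphi^\lambda>0\}$ we have
\begin{equation}\label{power}
0\le f(u)-f(v)\le C_0\,u^{p^*-2}\varphi^\lambda,\qquad C_0=\max\{1,p^*-1\}.
\end{equation}
Since $\varphi^\lambda\le u$, the integrability condition of that proposition is
satisfied.

We first verify \eqref{crit} far from the origin. Fix $\sigma>0$. Given $x$ with
$\varphi^\lambda(x)>0$, set $t=u(x)$ and $R=\sigma t^{-p^*/N}$. By dominated
convergence, $t^{p^*}|\{u>t/2\}|\to0$ as $t\to0$. Together with Lemma
\ref{decay}, this gives a radius $\rho=\rho(\sigma)$ such that, if $|x|\ge\rho$,
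\[
\lambda-x_1\le|x|\le R\qquad\text{and}\qquad|\{u>t/2\}|\le\tfrac14|B_R| .
\]
The set $\{y\in B_R(x)\cap\Sigma_\lambda:u(y)\le t/2\}$ then has measure at least
$\frac14|B_R|$. For $y$ in this set we have $|x-y_\lambda|\le3R$ and
\[
t/2\le|u(x)-u(y)|+|v(x)-u(y)|\le2t .
\]
By \eqref{G1},
\[
J(x)\ge c\,t^{p-2}R^{-sp}\varphi^\lambda(x)
=c\,\sigma^{-sp}u(x)^{p^*-2}\varphi^\lambda(x),\qquad c=c(N,s,p).
\]
We fix $\sigma$ so that $c\sigma^{-sp}>C_0$. By \eqref{power}, condition
\eqref{crit} holds outside $B_\rho$ for every $\lambda\le0$.

In particular $\varphi^\lambda\equiv0$ for $\lambda\le-\rho$, and we can define
$\bar\lambda$ by \eqref{bar}. Suppose that $\bar\lambda<0$ and
$u\not\equiv u_{\bar\lambda}$. In $B_\rho$ the function $u^{p^*-2}$ is bounded,
and $\alpha_0<1$. So \eqref{obs} with $\alpha=1$ and \eqref{power} give
\eqref{crit} in $B_\rho$ as well, for all $\lambda$ near $\bar\lambda$.
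Proposition \ref{weak} then contradicts the definition of $\bar\lambda$. Hence
$u\equiv u_{\bar\lambda}$ or $\bar\lambda=0$. The same alternative holds for the
planes coming from the opposite side, and if both families reach the origin then
$u$ is even in $x_1$.

We have shown that in every direction $u$ has a hyperplane of symmetry, and that
it is nonincreasing away from it. The hyperplanes in the coordinate directions
meet at a point $x_0$, and $u$ is even about $x_0$. Every other hyperplane of
symmetry contains $x_0$. Otherwise $u$ would be symmetric about two parallel
hyperplanes, hence periodic, against Lemma \ref{decay}. So $u$ is radial and
nonincreasing about $x_0$. If $\lambda$ is less than the first coordinate of
$x_0$, then $u\le u_\lambda$ in $\Sigma_\lambda$ and $u\not\equiv u_\lambda$.
Corollary \ref{cor} makes this inequality strict, and therefore $u$ is strictly
decreasing.
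\end{proof}

Once the strong comparison principle is available, the last theorem follows by
the sliding method, as in \cite{BHM}.

\begin{proof}[Proof of Theorem \ref{gibbons}]
By Theorem \ref{reg}, $u$ is uniformly H\"older continuous with an exponent
$\beta>s$. Hence every sequence of translates of $u$ in directions orthogonal to
$e_N$ has a locally uniformly convergent subsequence. The limit $\bar u$ belongs
to $\W(\rn)$ and tends to $\pm1$ as $x_N\to\pm\infty$. By dominated convergence
it is again a weak solution.

Fix $\nu\in\rn$ with $\nu_N>0$. For $\tau>0$ let
\[
u^\tau:=u(\cdot+\tau\nu),\qquad M(\tau):=\sup_{\rn}(u-u^\tau)\ge0 .
\]
Choose $L$ such that $u\le-1+\delta/2$ for $x_N\le-L$ and $u\ge1-\delta/2$ for
$x_N\ge L$.

Suppose that $M(\tau)>0$. The last coordinate of a maximizing sequence is
bounded. So there is a limit $\bar u$ such that $\bar u\le\bar u^\tau+M(\tau)$ in
$\rn$, with equality at some point $\bar x$. We claim that
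\begin{equation}\label{slab}
-L<\bar x_N<L-\tau\nu_N .
\end{equation}
If not, near $\bar x$ we have either $\bar u^\tau<\bar u<-1+\delta$ or
$1-\delta<\bar u^\tau<\bar u$. In both cases
\[
\fp\big(\bar u^\tau+M(\tau)\big)-\fp\bar u=f(\bar u^\tau)-f(\bar u)\ge0
\qquad\text{near }\bar x .
\]
Theorem \ref{main} gives $\bar u\equiv\bar u^\tau+M(\tau)$, which is impossible
for a bounded function. This proves \eqref{slab}. Consequently
\begin{equation}\label{M}
M(\tau)>0\quad\Longrightarrow\quad\tau\nu_N<2L\ \text{ and }\
\sup_{\{|x_N|\le L\}}(u-u^\tau)=M(\tau).
\end{equation}

Assume that $M$ does not vanish identically, and let
$\tau^*=\sup\{\tau:M(\tau)>0\}$. By \eqref{M}, $\tau^*$ is finite. By continuity
in $\tau$, we have $M(\tau^*)=0$ and $\sup_{\{|x_N|\le L\}}(u-u^{\tau^*})=0$. So
there is a limit $\bar u$ with $\bar u\le\bar u^{\tau^*}$ in $\rn$ and equality
at some point. By Corollary \ref{cor}, $\bar u\equiv\bar u^{\tau^*}$, which
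contradicts the limits of $\bar u$ at infinity.

Thus $u$ is nondecreasing in every direction $\nu$ with $\nu_N>0$, and by
continuity in every direction with $\nu_N=0$. Hence $u$ depends only on $x_N$.
Corollary \ref{cor}, applied to $u$ and $u(\cdot+\tau e_N)$, shows that it is
strictly increasing.
\end{proof}

\end{document}
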